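\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Deg}{\operatorname{Deg}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Dimension bounds for harmonic functions\\ and non-negative Ollivier curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that on a graph with non-negative Ollivier curvature and at most $D$ neighbors per vertex, the Lipschitz harmonic functions form a space of dimension at most $\lfloor D/2\rfloor+1$. This is sharp for every $D$, and it gives the analog of the Li--Tam theorem for harmonic functions of linear growth on unweighted graphs.
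We also show that the harmonic functions of polynomial growth of order $a$ form a space of dimension at most $C^{1+a}$.
In both bounds, the jump rates only have to be bounded from above and below. Neither reversibility nor a volume growth condition is needed.
\end{abstract}

\section{Introduction}

It is considerably harder to count unbounded harmonic functions than to rule out bounded ones.
For a complete $n$-manifold with non-negative Ricci curvature, Yau asked whether the harmonic functions of a fixed polynomial growth order form a finite dimensional space, and how its dimension compares to the Euclidean one.
For linear growth, Li and Tam proved the sharp bound $n+1$ \cite{LT89}.
For arbitrary order, finite dimensionality is due to Colding and Minicozzi \cite{CM97}, see also \cite{Li97}.
In this article, we prove analogs of both theorems for graphs with non-negative Ollivier curvature.

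The usual approach on graphs goes through volume doubling and a Poincar\'e inequality \cite{Del98}, and these are not known to follow from non-negative Ollivier curvature even for unweighted graphs.
Under this curvature condition, bounded harmonic functions are constant \cite{JMR19}, and the heat semigroup satisfies a gradient estimate in the supremum norm \cite{Mun23,MS23}.
The strongest results so far are due to Bai, Cheng and Hua, and concern the simple random walk on unweighted graphs of degree at most $D$.
They prove polynomial volume growth \cite{BCH26a} and deduce that the harmonic functions of growth order $a$ span a space of dimension at most $C(D,a)$ \cite{BCH26b}.
The constant is not specified, and they ask how the dimension depends on $a$.
A sharp result is known in the periodic case. Hehl and M\"unch bound the first Betti number of a finite graph with non-negative Ollivier curvature by half of its minimal degree \cite{HM25}, which amounts to counting harmonic functions with periodic gradient on a cover.

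Our first result settles the case $a=1$: the optimal bound is $\lfloor D/2\rfloor+1$.
For Lipschitz harmonic functions, we prove the same bound on weighted graphs and for non-reversible chains, whatever the ratio between the largest and the smallest jump rate.
A periodic gradient attains its supremum, so that a maximum principle applies. Without periodicity, the gradients of different functions could be large in unrelated parts of the graph.
We exclude this by showing that a typical vertex visited by the random walk has an almost steepest edge for each of the functions.
For manifolds, the corresponding statement follows from the Bochner formula and Li's mean value theorem at infinity \cite{Li86,CCM95}. Here, it comes from the quadratic variation of a supermartingale.

Our second result is finite dimensionality for every growth order in the same generality, with a bound which is exponential in $a$. It also covers ancient solutions of the heat equation.
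The method of \cite{BCH26b} is not available here, since the volume can grow exponentially, and a reversible measure need not exist.
Instead, we bound the Hilbert--Schmidt norm of the heat semigroup between two heat kernel measures, up to a negligible error.
We do not determine the optimal dependence on $a$ as $a\to\infty$. On manifolds, it is polynomial \cite{CM98,Li97}.

\subsection{Setup and notation}

A \emph{graph} $G=(V,q)$ consists of a countable set $V$ with at least two elements and jump rates $q:V\times V\to[0,\infty)$, vanishing on the diagonal, such that $q(x,y)>0$ if and only if $q(y,x)>0$. In this case, we write $x\sim y$.
All graphs are connected and locally finite.
Weighted graphs are the special case $q(x,y)=w(x,y)/m(x)$ with symmetric $w$.
The Laplacian is
\[
\Delta f(x):=\sum_y q(x,y)(f(y)-f(x)),
\]
and $f$ is \emph{harmonic} if $\Delta f=0$.
We write $\deg(x)$ for the number of neighbors of $x$, and
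\[
\Deg_{\max}:=\sup_x\sum_y q(x,y),\qquad q_{\min}:=\inf_{x\sim y}q(x,y).
\]
We call $G$ \emph{unweighted} if $q(x,y)=1/\deg(x)$ for all $x\sim y$.
Let $d$ be the combinatorial distance, let $B_r(x)$ denote its closed balls, and let $o\in V$ be an arbitrary base point. We set
\[
\nabla^+f(x):=\max_{y\sim x}\,(f(y)-f(x)),\qquad \|\nabla f\|_\infty:=\sup_x\nabla^+f(x).
\]
Thus, $\|\nabla f\|_\infty$ is the Lipschitz constant of $f$.

We use Ollivier's curvature \cite{Oll09} in the form given in \cite{MW19}. For $x\sim y$, it is
\[
\kappa(x,y):=\inf\big\{\Delta f(x)-\Delta f(y)\;:\;f(y)-f(x)=1=\|\nabla f\|_\infty\big\}.
\]
On unweighted graphs, this is the curvature of Lin, Lu and Yau \cite{LLY11}.

If $\Deg_{\max}<\infty$, we write $X_t$ for the continuous time random walk generated by $\Delta$, as well as $P_tf(x):=\E_xf(X_t)$ and $p_t(x,A):=\PP_x(X_t\in A)$.
The number of jumps up to time $t$ is dominated by a Poisson variable. Hence, Dynkin's formula applies to all functions of at most exponential growth. The same is true for the coupled walks below.

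We say that $f$ has \emph{growth order} $a\geq0$ if $|f|\leq C_f(1+d(o,\cdot))^a$ for some constant $C_f$. For $a=1$, we speak of \emph{linear growth}.
The following result is only used for Corollary~\ref{cor:LiTam}.

\begin{proposition}[{\cite[Theorem~1.2]{BCH26b}}]\label{pro:BCH}
On an unweighted graph of bounded degree with $\kappa(x,y)\geq0$ for all $x\sim y$, every harmonic function of linear growth is Lipschitz.
\end{proposition}

\section{Linear growth and non-negative Ollivier curvature}

We treat all Lipschitz functions with constant Laplacian, as this requires no extra work.
Let $\HH$ be the space of these functions modulo constants, equipped with the norm $\|\nabla\cdot\|_\infty$.

\begin{theorem}\label{thm:Lipschitz}
Let $G=(V,q)$ be a graph and let $D\in\N$. Suppose
\begin{itemize}
\item $\Deg_{\max}<\infty$ and $q_{\min}>0$,
\item $\kappa(x,y)\geq0$ for all $x\sim y$,
\item $\deg(x)\leq D$ for all $x\in V$.
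\end{itemize}
Then, every $f\in\HH$ satisfies
\begin{equation}\label{eq:gradientLimit}
\lim_{T\to\infty}\frac1T\int_0^TP_t(\nabla^+f)(o)\,dt=\|\nabla f\|_\infty .
\end{equation}
Moreover, $\dim\HH\leq\lfloor D/2\rfloor$, and the unit ball of $\HH$ is a polytope with at most $D$ facets.
In particular, the Lipschitz harmonic functions form a space of dimension at most $\lfloor D/2\rfloor+1$.
\end{theorem}

Together with Proposition~\ref{pro:BCH}, this gives the discrete Li--Tam theorem.

\begin{corollary}\label{cor:LiTam}
On an unweighted graph with non-negative Ollivier curvature and degree at most $D$, the harmonic functions of linear growth form a space of dimension at most $\lfloor D/2\rfloor+1$.
\end{corollary}

The bound is attained for every $D$, see Example~\ref{ex:sharp}.

In this section and in Section~\ref{sec:poly}, we always assume the first two hypotheses of Theorem~\ref{thm:Lipschitz}. We rescale time so that $\Deg_{\max}=1$, and we write $q_0:=q_{\min}\leq1$.
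The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $q_0$, and on the exponent $\theta$ where one is present.

We start with a transport plan in which each of two walkers sometimes approaches the other one while the other one rests.
The rearrangement in the proof is the one from \cite[Lemma~2.2]{JMR19}, applied at both vertices. Related constructions appear in \cite{BD07,Mun23,MS23,Zho26}.
For each ordered pair $x\neq y$, we fix neighbors $x^*\sim x$ and $y^*\sim y$, depending on the pair, with
\[
d(x^*,y)=d(x,y^*)=d(x,y)-1 .
\]

\begin{lemma}\label{lem:plan}
Let $x\neq y$. There exists $\rho:B_1(x)\times B_1(y)\to[0,\infty)$ with $\rho(x,y)=0$ such that
\begin{enumerate}[(i)]
\item $\sum_v\rho(u,v)=q(x,u)$ for $u\sim x$, and $\sum_u\rho(u,v)=q(y,v)$ for $v\sim y$,
\item $\sum_{u,v}\rho(u,v)(d(u,v)-d(x,y))\leq0$,
\item $\rho(x^*,y)=q(x,x^*)$ and $\rho(x,y^*)=q(y,y^*)$.
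\end{enumerate}
\end{lemma}

\begin{proof}
We first check that the Markov kernel $M:=I+\Delta/2$ preserves $1$-Lipschitz functions $f$.
Since $f=\int_0^1\lfloor f+r\rfloor\,dr$, we can assume that $f$ is integer valued.
Let $u\sim v$. If $f(v)-f(u)=1$, then $Mf(v)-Mf(u)\leq1$ because $\kappa(u,v)\geq0$.
Otherwise, $f(v)-f(u)\leq0$, and the same bound follows from $|\Delta f|\leq1$.

By Kantorovich duality, $M(x,\cdot)$ and $M(y,\cdot)$ have a coupling $\pi$ with mean distance at most $d(x,y)$.
Setting $\rho:=2\pi$ outside of $(x,y)$ gives (i) and (ii).
Now consider each $(u,v)$ with $u\neq x$ and $v\neq y$ such that $u=x^*$ or $v=y^*$. We remove its mass and add this mass to both $(u,y)$ and $(x,v)$.
This preserves (i) and achieves (iii).
It also preserves (ii). Indeed, if $u=x^*$, then
\[
\big(d(u,y)-d(x,y)\big)+\big(d(x,v)-d(x,y)\big)=d(x,v)-1-d(x,y)\leq d(u,v)-d(x,y),
\]
and the case $v=y^*$ is symmetric.
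\end{proof}

Let $(X_t,Y_t)$ be the Markov chain which jumps from $(x,y)$ to $(u,v)$ at rate $\rho(u,v)$ if $x\neq y$, and whose coordinates move together once they agree.
We denote its generator by $\LL$, its law by $\PP_{x,y}$ and the meeting time by $\tau$, and we write $d_t:=d(X_t,Y_t)$.
Both coordinates are random walks, and $\LL d\leq0$. In particular, $P_t$ preserves $1$-Lipschitz functions.
The total jump rate is at most $2$, and each jump changes $d$ by at most $2$.

We also need coupling by change of measure, a technique from \cite{ATW06} which has been used on graphs in \cite{Zho26,BCH26b}.
For $|\lambda|\leq q_0$, let $\LL^\lambda$ and $\PP^\lambda_{x,y}$ be obtained by adding $\lambda$ to the rate of the jump $(x,y)\to(x,y^*)$ for all $x\neq y$.
Both signs of $\lambda$ will occur.
Under $\PP^\lambda_{x,y}$, the first coordinate is still the random walk, and $\LL^\lambda d=\LL d-\lambda$ off the diagonal.
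The density with respect to $\PP_{x,y}$ up to time $t$ is
\[
Z_t=e^{-\lambda(t\wedge\tau)}\prod_i(1+\lambda/r_i),
\]
where the product runs over the jumps of the modified type, and $r_i\geq q_0$ are their original rates.
Since $-2\lambda+r((1+\lambda/r)^2-1)=\lambda^2/r$, the process $Z_t^2e^{-\lambda^2t/q_0}$ is a supermartingale under $\PP_{x,y}$.
By the Cauchy--Schwarz inequality, every $[0,1]$-valued function $\Phi$ of the path up to time $t$ satisfies
\begin{equation}\label{eq:Girsanov}
\E^\lambda_{x,y}\Phi\leq e^{\lambda^2t/(2q_0)}\,(\E_{x,y}\Phi)^{1/2}.
\end{equation}

The next lemma says that a small non-negative supermartingale is unlikely to accumulate much quadratic variation.

\begin{lemma}\label{lem:variation}
Let $h:V\times V\to[0,\infty)$ satisfy $\LL h\leq0$. Let $\varphi:V\to[0,\infty)$ be bounded, with $h(x,y)-h(x^*,y)\geq\varphi(x)$ for all $x\neq y$. Then for all $r>0$,
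\[
\PP_{x,y}\left(\int_0^\tau\varphi(X_s)^2\,ds\geq r\right)\leq\frac{3h(x,y)}{\sqrt{q_0r}}.
\]
\end{lemma}

\begin{proof}
Let $\beta:=\sqrt{2/(q_0r)}$. We use $e^z\geq1+z+z^2/2$, valid for $z\geq0$, for the jump to $(x^*,y)$, and $e^z\geq1+z$ for all other jumps. This gives
\[
\LL e^{-\beta h}(x,y)\geq r^{-1}\varphi(x)^2\,1_{x\neq y}\,e^{-\beta h(x,y)}.
\]
With $J_t:=\int_0^{t\wedge\tau}\varphi(X_s)^2ds$, the process $\exp(-\beta h(X_t,Y_t)-J_t/r)$ is therefore a bounded submartingale.
Hence, $\E_{x,y}e^{-J_\infty/r}\geq1-\beta h(x,y)$, and so $(1-e^{-1})\PP_{x,y}(J_\infty\geq r)\leq\beta h(x,y)$.
\end{proof}

The choice $h=d$ and $\varphi=1$ recovers the estimate from \cite{Mun23,MS23} that for $f:V\to[0,1]$,
\begin{equation}\label{eq:TV}
|P_tf(x)-P_tf(y)|\leq\PP_{x,y}(\tau>t)\leq\frac{3d(x,y)}{\sqrt{q_0t}}.
\end{equation}

The first part of the following lemma is the usual concentration estimate, compare \cite{Oll09}.
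The second part shows that concentration persists on the rare event that two initially adjacent walkers have moved apart.

\begin{lemma}\label{lem:concentration}
Let $0<\alpha\leq1$, $t\geq0$ and $\emptyset\neq A\subseteq V$. For all $x,z\in V$,
\begin{equation}\label{eq:conc}
\E_xe^{\alpha d(X_t,A)}\leq\frac{e^{2\alpha^2t+\alpha d(x,z)}}{p_t(z,A)}.
\end{equation}
For all $x\sim y$,
\begin{equation}\label{eq:concPair}
\E_{x,y}\Big[\big(e^{\alpha d(X_t,A)}+e^{\alpha d(Y_t,A)}\big)(1\wedge\alpha d_t)\Big]\leq\frac{C\alpha\,e^{2\alpha^2t}}{p_t(x,A)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be $1$-Lipschitz and let $B:=\sqrt{2/q_0}$. We define
\[
U_s(x,y):=e^{\alpha P_{t-s}g(x)},\qquad W_s(x,y):=U_s(x,y)\,e^{-B\alpha d(x,y)}.
\]
Since $e^z-1-z\leq z^2$ for $|z|\leq1$, we have $(\partial_s+\LL)U\leq\alpha^2U$. Thus,
\begin{equation}\label{eq:Laplace}
\E_xe^{\alpha g(X_t)}\leq e^{\alpha P_tg(x)+\alpha^2t}.
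\end{equation}
Let $\zeta(u,v)$ be the increment of $\log W_s$ under the jump from $(x,y)$ to $(u,v)$. Off the diagonal, $\zeta(x,y^*)=B\alpha$, and therefore
\[
\frac{(\partial_s+\LL)W}{W}=\sum_{u,v}\rho(u,v)\big(e^{\zeta(u,v)}-1-\zeta(u,v)\big)-B\alpha\LL d\geq\frac{q_0B^2\alpha^2}2=\alpha^2 .
\]
The diagonal is absorbing, and $U=W$ there. Hence, $(\partial_s+\LL)(U-W)\leq\alpha^2(U-W)$ everywhere, which yields
\begin{equation}\label{eq:LaplacePair}
\E_{x,y}\big[e^{\alpha g(X_t)}(1-e^{-B\alpha d_t})\big]\leq B\alpha\,d(x,y)\,e^{\alpha P_tg(x)+\alpha^2t}.
\end{equation}
Using the jump to $(x^*,y)$, we get the same estimate with $g(Y_t)$ and $P_tg(y)$.

Now let $g:=d(\cdot,A)$. Applying \eqref{eq:Laplace} to $-g$ at $z$ gives $e^{\alpha P_tg(z)}\leq e^{\alpha^2t}/p_t(z,A)$.
As $P_tg$ is $1$-Lipschitz and $1\wedge\alpha d\leq2(1-e^{-B\alpha d})$, the claims follow from \eqref{eq:Laplace} and \eqref{eq:LaplacePair}.
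\end{proof}

Next, we need a version of Wang's Harnack inequality \cite{Wan97}. See \cite{Zho26,DLZ26} for related inequalities for Markov chains.
For $\theta\in(0,1)$, we say that \emph{$H(\theta)$ holds with constant $c_0\in(0,1)$} if for all $f:V\to[0,1]$,
\[
P_tf(y)\leq e^{-L}\quad\Longrightarrow\quad P_tf(x)\leq e^{-\theta L}
\]
whenever $1/c_0\leq L\leq c_0t$ and $d(x,y)^2\leq c_0Lt$.

\begin{lemma}\label{lem:Harnack}
Property $H(q_0/200)$ holds with a constant depending only on $q_0$.
\end{lemma}

\begin{proof}
Let $\lambda:=\sqrt{q_0L/(2t)}$ and $\alpha:=\lambda/24$. If $c_0$ is small, then $\lambda\leq q_0$ and $d(x,y)\leq\lambda t/4$.
The total jump rate of $\LL^\lambda$ is at most $3$. So off the diagonal,
\[
\LL^\lambda e^{\alpha d}\leq(-\lambda\alpha+12\alpha^2)e^{\alpha d}=-\frac{\lambda^2}{48}e^{\alpha d}.
\]
It follows that $\PP^\lambda_{x,y}(\tau>t)\leq e^{\alpha d(x,y)-\lambda^2t/48}\leq e^{-q_0L/192}$.
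By \eqref{eq:Girsanov},
\[
P_tf(x)=\E^\lambda_{x,y}f(X_t)\leq\E^\lambda_{x,y}f(Y_t)+\PP^\lambda_{x,y}(\tau>t)\leq e^{L/4}e^{-L/2}+e^{-q_0L/192}.
\]
This is at most $e^{-q_0L/200}$ if $L\geq1/c_0$ and $c_0$ is small.
\end{proof}

For $f\in\HH$ with $\|\nabla f\|_\infty=1$, we define the \emph{defect}
\[
h(x,y):=d(x,y)-f(y)+f(x)\geq0 .
\]
Since $\Delta f$ is constant, we have $\LL h=\LL d\leq0$.
Pairs with small defect can be stretched, as observed in \cite[Lemma~2.3]{JMR19}, where the bound on the defect grows exponentially with the distance.
We need a linear bound, and we need to control where the stretched pair lies.

\begin{lemma}\label{lem:stretch}
For every $\beta>0$, there is $K=K(q_0,\beta)$ with the following property.
Let $x_0\sim y_0$ and $\eps\in(0,1/2]$ satisfy $h(x_0,y_0)\leq\eps$. Let $t\geq1$ and $p_t(x_0,A)\geq\beta$.
Then, there exist $x,y\in V$ with
\begin{itemize}
\item $d(x,y)\geq c\sqrt t$,
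\item $h(x,y)\leq C\eps\sqrt t$,
\item $d(x,A)\leq K\sqrt t$.
\end{itemize}
\end{lemma}

\begin{proof}
We start the coupling at $(x_0,y_0)$. As $f(Y_t)-f(X_t)$ is a martingale, $\E d_t\geq f(y_0)-f(x_0)\geq1/2$.
Let $c_1:=\sqrt{q_0}/12$ and $S:=\{d_t\geq c_1\sqrt t\}$.
By \eqref{eq:TV}, we have $\E[d_t1_{S^c}]\leq c_1\sqrt t\,\PP(\tau>t)\leq1/4$. Thus, $\E[d_t1_S]\geq1/4$.
Moreover, $\LL(d^2)\leq8$ off the diagonal, so that
\[
\E d_t^2\leq1+8\int_0^t\PP(\tau>s)\,ds\leq C\sqrt t .
\]
The Cauchy--Schwarz inequality gives $\PP(S)\geq c_2/\sqrt t$ with $c_2=c_2(q_0)>0$.

Since $\E h(X_t,Y_t)\leq\eps$, we have
\[
\PP\big(h(X_t,Y_t)>3\eps\sqrt t/c_2\big)\leq\frac{c_2}{3\sqrt t}.
\]
By \eqref{eq:concPair} with $\alpha=1/\sqrt t$,
\[
\PP\big(S\cap\{d(X_t,A)>K\sqrt t\}\big)\leq\frac{Ce^{-K}}{\beta\sqrt t}\leq\frac{c_2}{3\sqrt t}
\]
if $K$ is large. Hence, $(X_t,Y_t)$ has all three properties with positive probability.
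\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lipschitz}]
We first prove \eqref{eq:gradientLimit}. We can assume $\|\nabla f\|_\infty=1$.
The function $\varphi:=1-\nabla^+f$ takes values in $[0,2]$. For $x\neq y$, the defect satisfies
\[
h(x,y)-h(x^*,y)=1+f(x)-f(x^*)\geq\varphi(x),
\]
so Lemma~\ref{lem:variation} applies.
We fix $\eta\in(0,1)$ and set
\[
w_t(z):=\PP_z\left(\int_0^t\varphi(X_s)^2\,ds\geq\eta t\right).
\]
We claim that $P_{2t}w_t(o)\to0$ as $t\to\infty$.
Since $\eta$ is arbitrary, the claim implies $t^{-1}\int_{2t}^{3t}P_s(\varphi^2)(o)\,ds\to0$. Then, \eqref{eq:gradientLimit} follows by summing over a geometric sequence of intervals and applying the Cauchy--Schwarz inequality.

Suppose that $P_{2t}w_t(o)\geq3\beta>0$ along a sequence $t\to\infty$.
Let $K$ be given by Lemma~\ref{lem:stretch}, and let $c_0$ be the constant from Lemma~\ref{lem:Harnack}.
We fix $L\geq(1+K^2)/c_0$ with $e^{-q_0L/200}<\beta$.
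Let $b>0$ and $\eps\in(0,1/2]$ be arbitrary, and let $x_0\sim y_0$ satisfy $h(x_0,y_0)\leq\eps$.
In the following, $t$ is a member of the sequence which is large in terms of all these data.

By \eqref{eq:TV}, we have $P_{2t}w_t(x_0)\geq2\beta$. Therefore, the set $A:=\{P_tw_t\geq\beta\}$ satisfies $p_t(x_0,A)\geq\beta$.
Let $x,y$ be given by Lemma~\ref{lem:stretch}.
If $P_tw_t(x)\leq e^{-L}$, then Lemma~\ref{lem:Harnack} would give $P_tw_t<\beta$ on $B_{K\sqrt t}(x)$, but this ball meets $A$.
Hence, $P_tw_t(x)>e^{-L}$.

We start the coupling at $(x,y)$ and keep the walkers apart by choosing $\lambda:=-b/\sqrt t$.
This does not affect the law of $X$, so
\[
\PP^\lambda_{x,y}(E)>e^{-L}\qquad\text{for}\qquad E:=\left\{\int_t^{2t}\varphi(X_s)^2\,ds\geq\eta t\right\}.
\]
The process $I_s:=-\int_0^s\LL d(X_r,Y_r)\,dr$ is non-decreasing. We cover $E$ by the events
\[
E_1:=E\cap\{\tau>2t\},\qquad E_2:=\{I_{2t}\geq d(x,y)/2\},\qquad E_3:=\{\tau\leq2t\}\setminus E_2 .
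\]
Lemma~\ref{lem:variation} gives $\PP_{x,y}(E_1)\leq C\eps/\sqrt\eta$.
Under $\PP_{x,y}$, the process $h(X_s,Y_s)+I_s$ is a martingale. Thus, $\E_{x,y}I_{2t}\leq h(x,y)$ and $\PP_{x,y}(E_2)\leq C\eps$.
By \eqref{eq:Girsanov},
\[
\PP^\lambda_{x,y}(E_1\cup E_2)\leq Ce^{b^2/q_0}\eps^{1/2}\eta^{-1/4}.
\]
To estimate $E_3$, let $\alpha:=|\lambda|/8$. Off the diagonal,
\[
e^{\alpha d}\LL^\lambda e^{-\alpha d}+\alpha\LL d\leq-\alpha|\lambda|+8\alpha^2=0 .
\]
So $e^{-\alpha(d_s+I_s)}$ is a supermartingale under $\PP^\lambda_{x,y}$.
On $E_3$, we have $d_{2t}+I_{2t}<d(x,y)/2$. Consequently,
\[
\PP^\lambda_{x,y}(E_3)\leq e^{-\alpha d(x,y)/2}\leq e^{-cb}.
\]
Altogether,
\[
e^{-L}\leq e^{-cb}+Ce^{b^2/q_0}\eps^{1/2}\eta^{-1/4}.
\]
As $L$ depends on neither $b$ nor $\eps$, we get a contradiction by taking first $b$ large and then $\eps$ small. This proves \eqref{eq:gradientLimit}.

We now count dimensions, similarly to the periodic case in \cite{HM25}.
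Let $\mathcal W\subseteq\HH$ be a subspace of finite dimension $k\geq1$, and let $f_1,f_2,\ldots$ be dense in $\mathcal W$.
For each $n$, the function
\[
\sum_{i\leq n}\big(\|\nabla f_i\|_\infty-\nabla^+f_i\big)
\]
has non-negative summands, and by \eqref{eq:gradientLimit}, it is smaller than $1/n$ at some vertex $x_n$.
We list the neighbors of $x_n$ as $y_{n,1},\ldots,y_{n,D}$, allowing repetitions.
The functionals $f\mapsto f(y_{n,j})-f(x_n)$ on $\mathcal W$ have norm at most one. Along a subsequence, they converge to functionals $\ell_1,\ldots,\ell_D$, and we obtain
\[
\|\nabla f\|_\infty=\max_{j\leq D}\ell_j(f)\qquad\text{for all }f\in\mathcal W.
\]
Hence, the unit ball of $\mathcal W$ is a polytope with at most $D$ facets.
It is bounded and centrally symmetric, so its facets come in opposite pairs whose normals span the dual space.
Thus, $2k\leq D$. In particular, $\HH$ is finite dimensional, and we can take $\mathcal W=\HH$.
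\end{proof}

\begin{remark}
The proof only uses the degrees of the vertices $x_n$. Therefore, the hypothesis $\deg\leq D$ can be weakened to
\[
\limsup_{T\to\infty}\frac1T\int_0^T\PP_o(\deg(X_t)\leq D)\,dt>0 .
\]
On a cover of a finite graph, one can thus take the minimal degree for $D$, in accordance with \cite{HM25}.
\end{remark}

\section{Examples}

We show that the dimension bound is optimal, and that the limit in \eqref{eq:gradientLimit} cannot be replaced by a pointwise identity.

\subsection{Lattices}

Translation invariant jump rates on an abelian group have non-negative curvature. Indeed, if $x\sim y$ and $f(y)-f(x)=1=\|\nabla f\|_\infty$, then
\begin{equation}\label{eq:translation}
\Delta f(y)-\Delta f(x)=\sum_sq(0,s)\big(f(y+s)-f(x+s)-1\big)\leq0 .
\end{equation}

\begin{example}\label{ex:sharp}
The standard Cayley graphs of $\Z^n$ and $\Z^n\times\Z/2\Z$ have degree $2n$ and $2n+1$, respectively.
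On both, the affine functions of the $\Z^n$-coordinate are harmonic, and they form a space of dimension $n+1$.
So Theorem~\ref{thm:Lipschitz} and Corollary~\ref{cor:LiTam} are sharp for every $D$.
For a biased nearest neighbor walk on $\Z^n$, we still have $\dim\HH=n$, while the reversible measure grows exponentially.
\end{example}

\subsection{A non-reversible chain}

\begin{example}
On $\Z^2$, let the jump rate be $2$ to the right and $1$ in the other three directions.
At each vertex $(i,j)$ with $i\leq0$, we increase the rate to the right by $1$. If $j\neq0$, we also increase the rate of the vertical jump towards the axis $\{j=0\}$ by $1$.
This graph has non-negative curvature, and it carries a harmonic function $f$ with
\[
\nabla^+f(0,0)<1=\|\nabla f\|_\infty .
\]
\end{example}

\begin{proof}
Let $x\sim y$ and $g(y)-g(x)=1=\|\nabla g\|_\infty$.
By \eqref{eq:translation}, the rates common to $x$ and $y$ give a non-positive contribution to $\Delta g(y)-\Delta g(x)$.
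If the rates at $x$ and $y$ differ, then one of the two vertices has an extra jump of rate $1$ to the other one, contributing $-1$. There is at most one further extra jump, contributing at most $1$. Hence, $\kappa\geq0$.

Let $v(i,j):=j$, so that $\Delta v(i,j)=-1_{i\leq0}\operatorname{sgn}(j)$.
The horizontal coordinate of the walk is a Markov chain with drift to the right. Its expected time in $\{i\leq0\}$ is finite, and tends to zero as the starting point moves to $+\infty$.
Thus,
\[
f:=\lim_{t\to\infty}P_tv=v+\int_0^\infty P_t\Delta v\,dt
\]
exists, is harmonic, and satisfies $\|\nabla f\|_\infty=1$.
By reflection symmetry, $P_tv$ is odd in $j$. Stopping the walk when it hits the axis $\{j=0\}$ gives $0\leq f(0,1)<1$.
Since $f$ vanishes on this axis, $\nabla^+f(0,0)=f(0,1)<1$.
\end{proof}

\section{Polynomial growth}\label{sec:poly}

An \emph{ancient solution} is a function $u:V\times(-\infty,0]\to\R$, continuously differentiable in time, with $\partial_tu=\Delta u$.
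Let $\mathcal P_a$ be the space of ancient solutions with
\[
|u(x,t)|\leq C_u(1+d(o,x)+|t|)^a
\]
for some constant $C_u$. It contains all harmonic functions of growth order $a$.

\begin{theorem}\label{thm:poly}
Let $G=(V,q)$ be a graph. Suppose
\begin{itemize}
\item $\Deg_{\max}<\infty$ and $q_{\min}>0$,
\item $\kappa(x,y)\geq0$ for all $x\sim y$.
\end{itemize}
Then, there is a constant $C$ depending only on $\Deg_{\max}/q_{\min}$ such that for all $a\geq0$,
\[
\dim\mathcal P_a\leq C^{1+a}.
\]
\end{theorem}

For harmonic functions on unweighted graphs, finite dimensionality is \cite[Theorem~1.3]{BCH26b}.
As in \cite{CM97,Li97}, we compare Gram determinants at different scales. We take them with respect to the measures $p_T(o,\cdot)$.
To work in $L^2$, we need Harnack and gradient estimates with an exponent larger than $1/2$, whereas Lemma~\ref{lem:Harnack} only provides a small exponent.
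The following truncation lemma allows us to raise it.

\begin{lemma}\label{lem:truncation}
Suppose that $H(\theta)$ holds with constant $c_0=c_0(q_0,\theta)$, and let $\delta:=c_0/72$.
Let $f:V\to[0,1]$ and $1+1/c_0\leq L\leq c_0t/36$. Set
\[
g:=P_{(1-\delta)t}f,\qquad A:=\{g\leq e^{1-L}\},\qquad m:=e^{\theta(1-L)},\qquad\widetilde g:=(g-m)_+,
\]
and suppose $A\neq\emptyset$. Then, $P_tf=P_{\delta t}(g\wedge m)+P_{\delta t}\widetilde g$, and
\begin{align}
P_{\delta t}\widetilde g(x)&\leq\frac{e^{-L}}{p_{\delta t}(z,A)}&&\text{if }d(x,z)^2\leq c_0Lt/36,\label{eq:truncValue}\\
|P_{\delta t}\widetilde g(x)-P_{\delta t}\widetilde g(y)|&\leq\frac{Ce^{-L}}{\sqrt t\;p_{\delta t}(x,A)}&&\text{if }x\sim y.\label{eq:truncGrad}
\end{align}
\end{lemma}

\begin{proof}
The decomposition of $P_tf$ is clear.
Let $\alpha:=6\sqrt{L/(c_0t)}$. Then, $t^{-1/2}\leq\alpha\leq1$ and $2\alpha^2\delta t=L$. Moreover,
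\[
(3L/\alpha)^2=c_0Lt/4\leq c_0(L-1)(1-\delta)t .
\]
So $H(\theta)$, applied with $L-1$ and $(1-\delta)t$, shows that $\widetilde g$ vanishes wherever $\alpha d(\cdot,A)\leq3L$.
In particular, $\widetilde g\leq e^{\alpha d(\cdot,A)-3L}$.
The condition in \eqref{eq:truncValue} means $\alpha d(x,z)\leq L$. Thus, \eqref{eq:truncValue} follows from \eqref{eq:conc}.

By \eqref{eq:TV}, the function $\widetilde g$ is $Ct^{-1/2}$-Lipschitz. As it takes values in $[0,1]$, we get for all $u,v\in V$,
\[
|\widetilde g(u)-\widetilde g(v)|\leq Ce^{-3L}\big(e^{\alpha d(u,A)}+e^{\alpha d(v,A)}\big)(1\wedge\alpha d(u,v)).
\]
Now \eqref{eq:truncGrad} follows from \eqref{eq:concPair} and $\alpha e^{-2L}\leq Ct^{-1/2}e^{-L}$.
\end{proof}

\begin{proposition}\label{pro:gradient}
For every $\theta\in(0,1)$, property $H(\theta)$ holds with a constant depending only on $q_0$ and $\theta$.
Moreover, for $t\geq1$ and $f:V\to[0,1]$,
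\begin{align}
P_tf(x)&\leq Ce^{Cd(x,y)^2/t}\big(P_tf(y)+e^{-ct}\big)^\theta&&\text{for all }x,y\in V,\label{eq:Harnack}\\
|P_tf(x)-P_tf(y)|&\leq\frac C{\sqrt t}\big(P_tf(x)+e^{-ct}\big)^\theta&&\text{for all }x\sim y.\label{eq:gradient}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $H(\theta)$ holds with constant $c_0$, and let $0<\theta'<2\theta-\theta^2$.
We show that $H(\theta')$ holds with a sufficiently small constant $c_1=c_1(c_0,\theta,\theta')$.
Let $1/c_1\leq L\leq c_1t$, let $d(x,y)^2\leq c_1Lt$, and suppose $P_tf(y)\leq e^{-L}$.
We use the notation of Lemma~\ref{lem:truncation}.
By Markov's inequality, $p_{\delta t}(y,A)\geq1/2$. Thus, \eqref{eq:truncValue} gives $P_{\delta t}\widetilde g(x)\leq2e^{-L}$.
The function $(g\wedge m)/m$ takes values in $[0,1]$, and
\[
P_{\delta t}\big((g\wedge m)/m\big)(y)\leq e^{-L}/m\leq e^{-(1-\theta)L}.
\]
For small $c_1$, we can apply $H(\theta)$ to this function with $(1-\theta)L$ and $\delta t$. We obtain
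\[
P_tf(x)\leq me^{-\theta(1-\theta)L}+2e^{-L}\leq5e^{-(2\theta-\theta^2)L}\leq e^{-\theta'L}.
\]
Since $2\theta-\theta^2>\theta$ on $(0,1)$, every exponent below $1$ is reached from Lemma~\ref{lem:Harnack} in finitely many steps.

To prove \eqref{eq:Harnack}, we define $L$ by $e^{-L}=\max\{P_tf(y),e^{-c_0t}\}$.
Either $H(\theta)$ applies, or $L\leq1/c_0+d(x,y)^2/(c_0t)$. In the latter case, the right hand side of \eqref{eq:Harnack} is at least one if $c=c_0$ and $C$ is large.

To prove \eqref{eq:gradient}, we define $L$ by $e^{-L}=\max\{P_tf(x),e^{-c_0t/36}\}$.
If $L<1+1/c_0$, the claim follows from \eqref{eq:TV}.
Otherwise, Lemma~\ref{lem:truncation} applies with $p_{\delta t}(x,A)\geq1/2$.
By \eqref{eq:TV}, the function $P_{\delta t}(g\wedge m)$ is $Cm/\sqrt t$-Lipschitz, and the remaining part is estimated by \eqref{eq:truncGrad}.
\end{proof}

We deduce that the position of the walk at an early time has little influence on its position at a late time.
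For this, we use the divergence
\[
\chi(\mu_1,\mu_2):=\sum_z\frac{(\mu_1(z)-\mu_2(z))^2}{\mu_1(z)+\mu_2(z)}
\]
of two probability measures, which is also central to the study of harmonic functions in \cite{BDKY15}.
By the Cauchy--Schwarz inequality, $\|\mu_1-\mu_2\|_1^2\leq2\chi(\mu_1,\mu_2)$.

\begin{lemma}\label{lem:overlap}
For $t\geq2$ and $0\leq s\leq t/2$,
\[
\E_o\big\|p_{t-s}(X_s,\cdot)-p_t(o,\cdot)\big\|_1^2\leq Cs/t .
\]
\end{lemma}

\begin{proof}
We first show that for $x\sim y$ and $t\geq1$,
\begin{equation}\label{eq:Fisher}
\chi(p_t(x,\cdot),p_t(y,\cdot))\leq C/t .
\end{equation}
We denote the two measures by $\mu_1$ and $\mu_2$, and we set $\nu:=\mu_1+\mu_2$ and $\sigma:=(\mu_1-\mu_2)/\nu$.
Let $r>0$, and let $A$ be one of the sets $\{\sigma>r\}$ and $\{\sigma<-r\}$. By \eqref{eq:gradient} with $\theta=3/4$,
\[
r\nu(A)\leq|\mu_1(A)-\mu_2(A)|\leq Ct^{-1/2}\big(\nu(A)+e^{-ct}\big)^{3/4}.
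\]
Hence, $\nu(A)\leq e^{-ct}+C(r\sqrt t)^{-4}$. As $|\sigma|\leq1$ and $\nu(V)=2$, we get
\[
\chi(\mu_1,\mu_2)=\int_0^12r\,\nu(|\sigma|>r)\,dr\leq C/t,
\]
which is \eqref{eq:Fisher}.

Now we fix $z\in V$ and write $\mu:=p_t(o,z)>0$. The function
\[
\Phi(v):=\frac{(v-\mu)^2}{v+\mu}=v-3\mu+\frac{4\mu^2}{v+\mu}
\]
satisfies, for $v,v'>0$,
\[
\Phi(v')-\Phi(v)-\Phi'(v)(v'-v)=\frac{4\mu^2(v'-v)^2}{(v+\mu)^2(v'+\mu)}\leq\frac{4(v'-v)^2}{v+v'}.
\]
The process $p_{t-r}(X_r,z)$ is a martingale in $r$ starting at $\mu$.
We apply Dynkin's formula to its image under $\Phi$ and sum over $z$. This gives
\[
\E_o\,\chi\big(p_{t-s}(X_s,\cdot),p_t(o,\cdot)\big)\leq4\int_0^s\sup_{x\sim y}\chi\big(p_{t-r}(x,\cdot),p_{t-r}(y,\cdot)\big)\,dr,
\]
and the claim follows from \eqref{eq:Fisher}.
\end{proof}

We can now estimate gradients at all typical vertices in terms of the single measure $p_T(o,\cdot)$.
It is essential that the set $\Omega$ in the next lemma does not depend on $f$.

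\begin{lemma}\label{lem:uniform}
There is $\gamma_0=\gamma_0(q_0)\in(0,1/2]$ such that the following holds for $T\geq C$ and $0\leq s\leq\gamma_0T$.
There exists $\Omega\subseteq V$ with $p_s(o,\Omega)\geq1/2$ such that for all $f:V\to[0,1]$ and all $x\sim y$,
\[
|P_{T-s}f(x)-P_{T-s}f(y)|\leq\frac C{\sqrt T}\,e^{Cd(x,\Omega)^2/T}\big(P_Tf(o)+e^{-cT}\big)^{2/3}.
\]
\end{lemma}

\begin{proof}
Let $\theta:=9/10$, let $c_0$ and $\delta$ be as in Lemma~\ref{lem:truncation}, and let $t:=T-s$. We define
\[
\Omega:=\big\{z:\|p_{\delta t}(z,\cdot)-p_{s+\delta t}(o,\cdot)\|_1\leq1/4\big\}.
\]
Lemma~\ref{lem:overlap}, applied at time $s+\delta t$, gives $p_s(o,\Omega)\geq1/2$ if $\gamma_0$ is small and $T$ is large.

Let $z\in\Omega$, and define $L$ by $e^{-L}=\max\{P_Tf(o),e^{-c_0t/36}\}$. We claim that
\begin{equation}\label{eq:onOmega}
P_tf(z)\leq Ce^{-\theta L}.
\end{equation}
We can assume $L\geq1+1/c_0$, and we use the notation of Lemma~\ref{lem:truncation}.
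As $P_{s+\delta t}g(o)=P_Tf(o)\leq e^{-L}$, we have $p_{s+\delta t}(o,A)\geq1/2$, and thus $p_{\delta t}(z,A)\geq1/4$.
By \eqref{eq:truncValue}, we get $P_tf(z)\leq m+4e^{-L}$, which proves \eqref{eq:onOmega}.

Finally, we use \eqref{eq:Harnack} to pass from a nearest point of $\Omega$ to $x$, and then we apply \eqref{eq:gradient}.
This yields the assertion, since $\theta^3>2/3$ and $T/2\leq t\leq T$.
\end{proof}

The next lemma is the Hilbert--Schmidt bound mentioned in the introduction. Its constants do not depend on $k$.

\begin{lemma}\label{lem:trace}
There is $\gamma=\gamma(q_0)\in(0,1)$ such that the following holds for $T\geq C$.
Let $F:V\to\R^k$ satisfy $|F|\leq S$, and $\E_o\langle\xi,F(X_T)\rangle^2\leq1$ for all unit vectors $\xi\in\R^k$. Then,
\[
\E_o\big|P_{(1-\gamma)T}F(X_{\gamma T})\big|^2\leq C+CS^2e^{-cT}.
\]
\end{lemma}

\begin{proof}
Let $\gamma\leq\gamma_0$ and $s\leq\gamma T$. We write $F_s:=P_{T-s}F$ and take $\Omega$ from Lemma~\ref{lem:uniform}.
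For a unit vector $\xi$, the function $f:=\langle\xi,F\rangle$ satisfies
\[
f=\int_0^S\big(1_{f>r}-1_{f<-r}\big)\,dr\qquad\text{and}\qquad p_T(o,\{|f|>r\})\leq1\wedge r^{-2}.
\]
We apply Lemma~\ref{lem:uniform} to the indicator functions and use that $(1\wedge r^{-2})^{2/3}$ is integrable.
Taking the supremum over $\xi$, we obtain for $x\sim y$,
\begin{equation}\label{eq:vectorGradient}
|F_s(x)-F_s(y)|^2\leq\frac CT\,e^{C_1d(x,\Omega)^2/T}\big(1+S^2e^{-cT}\big),
\end{equation}
where $C_1$ depends only on $q_0$, and not on $\gamma$.

Let $R:=d(X_s,\Omega)$. For $0<r\leq4\gamma T$, estimate \eqref{eq:conc} with $\alpha=r/(4\gamma T)$ gives
\[
\PP_o(R\geq r)\leq2e^{-r^2/(8\gamma T)}.
\]
We choose $\gamma:=\min\{\gamma_0,1/(16C_1)\}$. Then,
\[
\E_o\big[e^{C_1R^2/T}1_{R\leq4\gamma T}\big]\leq C\qquad\text{and}\qquad\PP_o(R>4\gamma T)\leq2e^{-2\gamma T}.
\]
We use \eqref{eq:vectorGradient} if $R\leq4\gamma T$, and the trivial bound $4S^2$ otherwise. By Dynkin's formula,
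\[
\frac d{ds}\E_o|F_s(X_s)|^2=\E_o\sum_yq(X_s,y)|F_s(y)-F_s(X_s)|^2\leq\frac CT+CS^2e^{-cT}.
\]
The hypothesis implies $|F_0(o)|\leq1$. Integrating over $[0,\gamma T]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Let $\mathcal W\subseteq\mathcal P_a$ be a subspace of finite dimension $k\geq1$.
For $u\in\mathcal W$ and $0\leq s\leq T$, Dynkin's formula gives $u(\cdot,-s)=P_{T-s}u(\cdot,-T)$.
Hence, the quadratic forms
\[
Q_T(u):=\E_o\,u(X_T,-T)^2
\]
are non-decreasing in $T$.
If $Q_T(u)=0$ with $T>0$, then $u$ vanishes on $V\times[-T,0]$.
So the kernels of the $Q_T$ decrease to $\{0\}$, and $Q_{T_0}$ is positive definite on $\mathcal W$ for some $T_0$.

For $T\geq T_0$, let $u_1,\ldots,u_k$ be a $Q_T$-orthonormal basis, and let $U:=(u_1,\ldots,u_k)(\cdot,-T)$.
The $u_i$ lie in the unit ball of $Q_{T_0}$. Thus,
\[
|U(x)|\leq C_{\mathcal W}(1+d(o,x)+T)^a
\]
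with $C_{\mathcal W}$ independent of $T$.
The function $F:=U1_{B_{3T}(o)}$ satisfies the hypotheses of Lemma~\ref{lem:trace} with $S=C_{\mathcal W}(1+4T)^a$.
As $d(o,X_T)$ is dominated by a Poisson variable with mean $T$, we have $\E_o|(U-F)(X_T)|^2\to0$ as $T\to\infty$.
By Lemma~\ref{lem:trace} and Jensen's inequality, there is $C_0=C_0(q_0)$ such that for all sufficiently large $T$,
\[
\sum_{i=1}^kQ_{\gamma T}(u_i)=\E_o\big|P_{(1-\gamma)T}U(X_{\gamma T})\big|^2\leq C_0 .
\]
We take determinants with respect to a fixed basis of $\mathcal W$. The inequality of arithmetic and geometric means yields
\[
\det Q_T\geq(k/C_0)^k\det Q_{\gamma T}
\]
for all sufficiently large $T$.
On the other hand, the growth condition gives $\det Q_T=O(T^{2ak})$.
Comparing both estimates along $T=\gamma^{-j}$ as $j\to\infty$, we conclude that
\[
k\leq C_0\gamma^{-2a}.
\]
As $\mathcal W$ was arbitrary, the theorem follows.
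\end{proof}

\end{document}
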